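# One lemma for the Hölder regularity of fractional $(p,q)$-equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Giacomoni, Kumar and Sreenadh that weak solutions of $(-\Delta)_p^{s_1}u+(-\Delta)_q^{s_2}u=f$ are Hölder continuous, in the interior and up to the boundary. Everything follows from one lemma: a subsolution whose negative part greatly outweighs its positive part is bounded above in a ball. The lemma is proved with one family of test functions, one fixed cutoff, the Sobolev embedding and a first-order differential inequality. It also gives the Harnack inequality in a few lines.

## 1. Introduction

### Setting and results

Let $s_1,s_2\in(0,1)$, $\sigma_p=s_1p$ and $\sigma_q=s_2q$. We assume

$$1<q<p<\infty,\qquad \sigma_q<\sigma_p,\qquad 1\le\gamma\le\infty,\qquad \gamma\sigma_p>N. \tag{1.1}$$

The second condition holds whenever $s_2\le s_1$, as assumed in [GKS]. Put $\nu=(\sigma_p-\sigma_q)/(p-q)$. The *data* are $N,p,q,s_1,s_2,\gamma$. Positive constants $c,C$ depend only on the data unless we say otherwise. Suprema, infima and oscillations are essential.

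The index $\ell$ runs over $\{p,q\}$. With $J_\ell(t)=|t|^{\ell-2}t$ and $K_\ell(x,y)=|x-y|^{-N-\sigma_\ell}$, set

$$\mathcal E(u,\varphi)=\sum_\ell\iint_{\mathbb R^{2N}} J_\ell(u(x)-u(y))\,(\varphi(x)-\varphi(y))\,K_\ell\,dx\,dy,$$

$$T_\ell(u;x_0,R)=\Big(R^{\sigma_\ell}\int_{|y-x_0|>R}\frac{|u(y)|^{\ell-1}}{|y-x_0|^{N+\sigma_\ell}}\,dy\Big)^{1/(\ell-1)}.$$

Let $W(U)=W^{s_1,p}(U)\cap W^{s_2,q}(U)$ and $W=W(\mathbb R^N)$. For bounded $U$ and $s_2<s_1$, the space $W(U)$ is just $W^{s_1,p}(U)$.

Let $\Omega$ be open and $f\in L^\gamma_{\rm loc}(\Omega)$. A *local weak solution* is a function $u\in W_{\rm loc}(\Omega)$ with finite tails $T_p,T_q$ such that $\mathcal E(u,\varphi)=\int f\varphi$ for all $\varphi\in W$ compactly supported in $\Omega$. No boundedness is assumed. For $B_R=B_R(x_0)$ put

$$H(x_0,R)=\|u\|_{L^\infty(B_R)}+R^\nu+\big(R^{\sigma_p-N/\gamma}\|f\|_{L^\gamma(B_R)}\big)^{\frac1{p-1}}+\sum_\ell T_\ell(u;x_0,R).$$

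**Theorem 1 (interior regularity).** *There is $\alpha\in(0,1)$, depending only on the data, with*

$$\alpha<\alpha_0:=\min\Big\{\frac{\sigma_p-N/\gamma}{p-1},\ \frac{\sigma_q}{q-1},\ \nu\Big\},$$

*such that every local weak solution belongs to $C^{0,\alpha}_{\rm loc}(\Omega)$. If $B_{2R}(x_0)\Subset\Omega$, $0<r\le R$ and $0<\delta\le1$, then*

$$\operatorname*{osc}_{B_r}u\le C\,(r/R)^\alpha H(x_0,R), \tag{1.2}$$

$$[u]_{C^{0,\alpha}(B_r)}\le \frac{C_\delta}{R^{\alpha}}\Big(H(x_0,R)+\big(R^{\sigma_p-N/\gamma}\|f\|_{L^\gamma(B_{r+\delta R})}\big)^{\frac1{p-1}}\Big). \tag{1.3}$$

**Theorem 2 (global regularity).** *Let $\Omega$ be bounded and open. Suppose that, for some $\mu>0$,*

$$|B_\rho(z)\setminus\Omega|\ge\mu\rho^N\qquad\text{for all } z\notin\Omega,\ 0<\rho\le1. \tag{1.4}$$

*Let $f\in L^\gamma(\Omega)$. Let $u\in W$ vanish outside $\Omega$ and satisfy $\mathcal E(u,\varphi)=\int_\Omega f\varphi$ for all $\varphi\in W$ vanishing outside $\Omega$. Then*

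$$\|u\|_{C^{0,\alpha}(\mathbb R^N)}\le C\big(1+\|f\|_{L^\gamma(\Omega)}^{1/(p-1)}\big),$$

*where $\alpha>0$ depends on the data and $\mu$, and $C$ depends also on $|\Omega|$.*

Theorem 1 is the main theorem [GKS, Theorem 2.1]. Theorem 2 contains [GKS, Corollary 2.2], which assumes $f\in L^\infty$ and a $C^{1,1}$ boundary. Every bounded Lipschitz domain satisfies (1.4).

Two points in the printed statement of [GKS, Theorem 2.1] need care.

* It formally admits $\gamma=1$ when $N=\sigma_p$. Its range for $\alpha$ is then empty, so this case must be excluded, as it is in (1.1).
* It asserts $[u]_{C^{0,\alpha}(B_r)}\le cR^{-\alpha}H(x_0,R)$ uniformly for $r<R$, whereas its proof establishes (1.2). The uniform assertion is false as $r\uparrow R$; see §5.4. Estimate (1.3) gives it for $r\le(1-\delta)R$, and for all $r\le R$ if $f$ is measured on $B_{2R}$.

### Previous proofs

The proof in [GKS] follows Di Castro, Kuusi and Palatucci [DKP1, DKP2]. It uses two Caccioppoli inequalities, a logarithmic lemma, two De Giorgi iterations, a Krylov–Safonov covering argument and a finite Moser iteration. An induction over scales follows. The boundary is handled by a barrier estimate from another paper.

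Other routes are known, mostly for a single operator.

* Cozzi [C] replaces the logarithmic lemma by the favourable cross term in the energy inequality, a term also used in [CCV]. De Giorgi iterations remain, both for boundedness and for the growth lemma.
* Adimurthi, Prasad and Tewary [APT] use a continuous iteration. They still need the logarithmic estimate, a De Giorgi iteration for the supremum bound, and another iteration to lower its exponent.
* Cassanello, Düzgün and Iannizzotto [CDI] treat locally bounded solutions by clustering, the logarithmic estimate and a De Giorgi lemma.
* Iannizzotto, Mosconi and Squassina [IMS] use barriers, for the fractional $p$-Laplacian with bounded $f$.

For nonstandard growth, [BOS] and the recent [Sch] use Caccioppoli and logarithmic estimates with De Giorgi iteration. Prasad's comparison proof of the Harnack inequality for $p>2$ [P] takes continuity of solutions as an input.

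### What is new

The contribution is the proof. Local boundedness, interior oscillation decay, boundary oscillation decay and the Harnack inequality all follow from one statement, Lemma 3. Its proof truncates the product $\eta u$, for a fixed cutoff $\eta$, so no sequence of shrinking balls is needed.

There is no De Giorgi or Moser iteration, logarithmic estimate, covering lemma, comparison principle or barrier. Exponents below and above $2$ are treated together. The only induction is the usual one over scales, and it treats interior and boundary points at once. The only result quoted in proving Theorems 1 and 2 is the Sobolev embedding.

Several ideas are borrowed. The cross term comes from [CCV, C]. The differential inequality for level sets is classical [LU, Chapter II, Lemma 5.1]. The induction with slowly growing tails is Silvestre's [S]. Comparing both supremum and infimum with a weighted global integral appears, in the nondivergence setting, in [RS].

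## 2. Preliminaries

Write $[w]^p=\iint|w(x)-w(y)|^pK_p$, and let $\gamma'$ be the conjugate exponent of $\gamma$. The Sobolev embedding [DPV, Theorems 6.5, 6.9, 8.2] states that

$$\|w\|_{m}\le C(\|w\|_p+[w])\qquad\text{if } p\le m\le\infty\ \text{ and }\ \frac1m>\frac1p-\frac{s_1}N.$$

By (1.1) we may take $m=p\gamma'$. If $|\{w\ne0\}|=1$, then $w$ vanishes on at least half of every ball of volume $2$. Integrating in $y$ over such a ball centred at $x$ gives $[w]^p\ge c\|w\|_p^p$. By dilation,

$$\|w\|_{p\gamma'}^p\le C\,|\{w\neq0\}|^{\kappa}\,[w]^p,\qquad \kappa=\frac{\sigma_p}N-\frac1\gamma>0. \tag{2.1}$$

Fix a centre $x_0$. We measure the positive part of a function, and the source, by

$$S_r(u)=r^{\sigma_p}\sum_\ell\int_{\mathbb R^N}\frac{u_+(y)^{\ell-1}}{(r+|y-x_0|)^{N+\sigma_\ell}}\,dy,\qquad F_r=r^{\sigma_p-N/\gamma}\|f\|_{L^\gamma(B_{2r})}.$$

The functional $S_r$ is monotone. For functions $u,v$ and constants $h>0$,

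$$S_r(u+v)\le C\big(S_r(u)+S_r(v)\big),\qquad c\,h^{p-1}\le S_r(h)\le C(1+\lambda)h^{p-1}, \tag{2.2}$$

where $\lambda=r^{\sigma_p-\sigma_q}h^{q-p}$. Note that $\lambda\le1$ exactly when $h\ge r^\nu$.

We call $u$ a *subsolution on $B_{2r}$* if it has finite tails, belongs to $W(B_\rho)$ for some $\rho>2r$, and satisfies

$$\mathcal E(u,\varphi)\le\int|f|\varphi\qquad\text{for all }\varphi\in W\text{ with }0\le\varphi\le u_+\mathbf 1_{B_{2r}}.$$

Then $u-k$ is also a subsolution for every $k\ge0$. We use two examples.

**(I)** If $u$ is a local weak solution and $B_{2r}\Subset\Omega$, then $\pm u-k$ is a subsolution on $B_{2r}$ for every $k\in\mathbb R$.

**(II)** In Theorem 2, extend $f$ by zero. For $k\ge0$, the function $\pm u-k$ is a subsolution on every ball, because its positive part vanishes outside $\Omega$.

## 3. The main lemma

**Lemma 3.** *For every $L\ge1$ there is $M>0$, depending only on $L$ and the data, with the following property. Let $u$ be a subsolution on $B_{2r}$, and let $h>0$ satisfy $\lambda=r^{\sigma_p-\sigma_q}h^{q-p}\le L$. If*

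$$S_r(u)+F_r\le L\,h^{p-1}\qquad\text{and}\qquad S_r(-u)\ge M\,h^{p-1},$$

*then $u\le3h$ a.e. in $B_r$.*

*Proof.* Constants in this proof may depend on $L$, but not on $M$.

Replace $u$ by $u(x_0+r\,\cdot)/h$ and $f$ by $r^{\sigma_p}h^{1-p}f(x_0+r\,\cdot)$. The two terms of $\mathcal E$ acquire coefficients $\lambda_p=1$ and $\lambda_q=\lambda$. With $\omega_\ell(y)=(1+|y|)^{-N-\sigma_\ell}$, the hypotheses become

$$\sum_\ell\lambda_\ell\int u_+^{\ell-1}\omega_\ell+\|f\|_{L^\gamma(B_2)}\le L,\qquad \sum_\ell\lambda_\ell\int u_-^{\ell-1}\omega_\ell\ge M. \tag{3.1}$$

We must show that $u\le3$ in $B_1$. If $\gamma=\infty$, replace it by a finite exponent satisfying (1.1) and enlarge $L$.

Define

$$\theta=\frac{p-1}{\gamma},\qquad \zeta(x)=\min\{1,(2-|x|)_+\},\qquad \eta=\zeta^{(N+p)/\theta},\qquad v=\eta u.$$

For a level $t\in[1,3]$ put

$$A=\{v>t\}\subset B_2,\qquad w=(v-t)_+,\qquad \varphi=\eta^{p-1}w.$$

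Both $\eta$ and $\eta^{p-1}$ are Lipschitz. Hence $w,\varphi\in W$, and $\varphi$ is an admissible test function.

**Step 1: the energy inequality.** We claim that

$$[w]^p+M\int\varphi\le C\int_A\Phi\,v^{p-\theta},\qquad\text{where }\Phi=|f|+u_+^\theta. \tag{3.2}$$

In this step, subscripts $x,y$ denote evaluation. For $P\subset\mathbb R^{2N}$ set

$$G_\ell=J_\ell(u_x-u_y)(\varphi_x-\varphi_y),\qquad \mathcal G(P)=\sum_\ell\lambda_\ell\iint_PG_\ell K_\ell,\qquad [w]_P^p=\iint_P|w_x-w_y|^pK_p.$$

Every error will be bounded by

$$Q=\int_Av^p\zeta^{-N-p}=\int_Au^\theta v^{p-\theta}<\infty.$$

The equality here is the reason for the choice of $\eta$. We split $\mathbb R^{2N}$ into three symmetric sets.

*The set $P_1$, where $u_x\le0$ or $u_y\le0$.* Say $u_y\le0$, so that $w_y=\varphi_y=0$. Only $x\in A$ contributes, and then $G_\ell=(u_x+|u_y|)^{\ell-1}\varphi_x$. Hence

$$G_p\ge v_x^{p-1}w_x\ge w_x^p\qquad\text{and}\qquad G_\ell\ge|u_y|^{\ell-1}\varphi_x.$$

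Also $K_\ell(x,y)\ge c\,\omega_\ell(y)$ for $x\in B_2$. Averaging the two bounds and using (3.1), we get

$$\mathcal G(P_1)\ge c\,[w]_{P_1}^p+cM\int\varphi.$$

*The set $P_2$, where $u_x,u_y>0$ and $2|x-y|\ge\max\{\zeta_x,\zeta_y\}$.* Here

$$G_\ell\ge-u_y^{\ell-1}\varphi_x-u_x^{\ell-1}\varphi_y.$$

For $x\in A$ we have $1+|y|\le3+|x-y|\le7|x-y|/\zeta_x$, so $K_\ell\le C\zeta_x^{-N-p}\omega_\ell(y)$. Since $\varphi\le v^p$ on $A$, symmetry and (3.1) give $\mathcal G(P_2)\ge-CQ$. Integrating $K_p$ over $|x-y|\ge\zeta_x/2$ gives $[w]_{P_2}^p\le C\int_Aw^p\zeta^{-\sigma_p}\le CQ$. Therefore

$$\mathcal G(P_2)\ge[w]_{P_2}^p-CQ.$$

*The set $P_3$, where $u_x,u_y>0$ and $2|x-y|<\max\{\zeta_x,\zeta_y\}$.* Since $\zeta$ is $1$-Lipschitz, we have $\frac12\le\zeta_y/\zeta_x\le2$ and $|x-y|<\zeta_x$. By symmetry assume $v_x\ge v_y$. Again only $x\in A$ contributes. With $d=w_x-w_y\ge0$,

$$G_\ell=\eta_x^{p-\ell}\,J_\ell(v_x-v_y+e_1)\,(d+e_2),$$

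where

$$e_1=\Big(1-\frac{\eta_x}{\eta_y}\Big)v_y,\qquad e_2=\Big(1-\frac{\eta_y^{p-1}}{\eta_x^{p-1}}\Big)w_y.$$

By the mean value theorem, $|e_1|,|e_2|\le e:=Cv_x|x-y|/\zeta_x$.

If $w_y>0$, then $v_x-v_y=d$. If $w_y=0$, then $e_2=0$ and $v_x-v_y\ge d$. In both cases

$$J_\ell(v_x-v_y+e_1)(d+e_2)\ge J_\ell(d+e_1)(d+e_2)\ge(d/2)^\ell-(4e)^\ell.$$

For the last inequality, note that both numbers $d+e_i$ are at least $d/2$ when $d\ge2e$, and have modulus at most $3e$ otherwise.

Since $\eta_x^{p-q}\le1$, we obtain $G_p\ge(d/2)^p-Ce^p$ and $G_q\ge-Ce^q$. Moreover, as $\sigma_\ell<\ell\le p$ and $v_x\ge1$,

$$\int_{|x-y|<\zeta_x}e^\ell K_\ell\,dy=Cv_x^\ell\zeta_x^{-\sigma_\ell}\le Cv_x^p\zeta_x^{-N-p}.$$

Therefore

$$\mathcal G(P_3)\ge c\,[w]_{P_3}^p-CQ.$$

The subsolution property gives $\sum_i\mathcal G(P_i)\le\int|f|\varphi\le\int_A|f|v^{p-\theta}$, because $p-\theta\ge1$. Adding the three estimates proves (3.2).

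**Step 2: a differential inequality.** Put $a(t)=|\{v>t\}|$ and

$$I(t)=\int(v-t)_+=\int_t^\infty a(\tau)\,d\tau.$$

Suppose $a=a(t)>0$. Let $Y=a^{-1/(p\gamma')}\|w\|_{p\gamma'}$ be the $L^{p\gamma'}$ mean of $w$ over $A$. It is finite by (2.1).

By (3.1) and the choice of $\theta$, we have $\|\Phi\|_{L^\gamma(B_2)}\le C$. Since $v\le3+w$, Hölder's inequality turns (3.2) into

$$[w]^p+M\int\varphi\le C\,a^{1/\gamma'}(3+Y)^{p-\theta}. \tag{3.3}$$

Together with (2.1), this yields

$$Y^p\le Ca^\kappa(3+Y)^{p-\theta}.$$

As $a\le|B_2|$ and $\theta>0$, we get first $Y\le C$, and then $Y\le Ca^\varepsilon$ with $\varepsilon=\kappa/p$. Since $I(t)\le aY$,

$$I(t)\le C\,a(t)^{1+\varepsilon}\qquad(1\le t\le3). \tag{3.4}$$

This also holds when $a(t)=0$.

Suppose now that $I(3)>0$. By (3.4), $I'=-a\le-cI^{1/(1+\varepsilon)}$ a.e. on $[2,3]$. Integration gives $I(2)^{\varepsilon/(1+\varepsilon)}\ge c$. Hence $a(2)\ge c$, again by (3.4).

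On the other hand, take $\varphi$ at the level $t=1$. Then $\int\varphi\le C/M$ by (3.3). On $\{v>2\}$ we have $\varphi u^{p-1}=v^{p-1}(v-1)\ge1$. By Cauchy–Schwarz and (3.1),

$$a(2)^2\le\int\varphi\,\cdot\int_{B_2}u_+^{p-1}\le\frac CM.$$

For large $M$ this contradicts $a(2)\ge c$. Thus $I(3)=0$, and $u=v\le3$ a.e. in $B_1$. ∎

## 4. Proof of the theorems

**Corollary 4 (boundedness).** *If $u$ is a subsolution on $B_{2r}$, then*

$$\sup_{B_r}u\le Ch,\qquad\text{where } h=r^\nu+\big(S_r(u)+F_r\big)^{1/(p-1)}.$$

*Proof.* For $D>0$ we have $S_r(u-Dh)+F_r\le h^{p-1}$. By (2.2),

$$c(Dh)^{p-1}\le S_r(Dh)\le CS_r(Dh-u)+Ch^{p-1}.$$

For large $D$, Lemma 3 with $L=1$ therefore applies to $u-Dh$. It gives $u\le(D+3)h$ in $B_r$. ∎

By (I) and (II), the solutions in both theorems are locally bounded. In particular, $H$ is finite in the next statement.

**Corollary 5 (oscillation decay).** *Estimate (1.2) holds for all $0<r\le R$, with some $\alpha\in(0,\min\{1,\alpha_0\})$, in each of these cases:*

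1. *$u$ is a local weak solution and $B_R\Subset\Omega$;*
2. *$u$ is as in Theorem 2, $x_0\in\mathbb R^N$ and $R\le1$.*

*The constants $\alpha$ and $C$ depend only on the data and, in case 2, on $\mu$.*

*Proof.* Take $x_0=0$ and write $H=H(0,R)$. We shall choose first $D\ge8$ large, and then $\alpha$ small. Let $r_i=4^{-i}R$ and $h_i=4^{-i\alpha}H$. It suffices to prove

$$\operatorname*{osc}_{B_{r_i}}u\le Dh_i\qquad\text{for all } i\ge0. \tag{4.1}$$

This is clear for $i=0$. Suppose that it first fails at $i=j$, and write $r=r_j$, $h=h_j$. Since $\alpha<\alpha_0$, we have $h\ge r^\nu$ and $F_r\le h^{p-1}$.

Let $m^-$ and $m^+$ be the infimum and supremum of $u$ on $B_{4r}$. Then $m^+-m^->Dh$. Let $U$ be one of the two functions $u-m^+$ and $m^--u$. We apply Lemma 3 to $V=U+4h$.

*The positive part of $V$ is controlled.* For $y\in B_R$, take the largest $i<j$ with $y\in B_{r_i}$. Then $r_i\le4(r+|y|)$. So, for a.e. such $y$,

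$$U(y)\le\operatorname*{osc}_{B_{r_i}}u-(m^+-m^-)\le D(h_i-h)\le Dh\,g_\alpha(y/r),$$

where $g_\alpha(z)=(4+4|z|)^\alpha-1$. Outside $B_R$ we have $U\le|u|+H$. By (2.2) and $\lambda\le1$,

$$S_r(V)\le Ch^{p-1}\Big[1+\sum_\ell\int(Dg_\alpha)^{\ell-1}\omega_\ell+\sum_\ell\Big(\frac rR\Big)^{\sigma_\ell}\Big(\frac Hh\Big)^{\ell-1}\Big].$$

The last sum is at most $2$, because $\alpha(\ell-1)\le\sigma_\ell$. For fixed $D$, the first sum tends to $0$ as $\alpha\to0$, by dominated convergence. We require $\alpha$ to be so small that

$$\sum_\ell\int(Dg_\alpha)^{\ell-1}\omega_\ell\le1\qquad\text{and}\qquad(4^\alpha-1)D\le1. \tag{4.2}$$

Then $S_r(V)+F_r\le Lh^{p-1}$, with $L$ independent of $D$.

*The negative part of $V$ is large.* We choose $U$ so that $V$ is a subsolution on $B_{2r}$ and

$$|B_{4r}\cap\{U\le-Dh/2\}|\ge c\,r^N. \tag{4.3}$$

The two candidates for $U$ have sum $m^--m^+<-Dh$.

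* If $B_{2r}\Subset\Omega$, one candidate is at most $-Dh/2$ on at least half of $B_{4r}$. Choose it and use (I).
* Otherwise we are in case 2, and there is $z\in\overline{B_{2r}}\setminus\Omega$. By (1.4), $|B_{4r}\setminus\Omega|\ge\mu r^N$. Both candidates are constant outside $\Omega$, so one of them is at most $-Dh/2$ there. Choose it. Then $V=\pm u-k$ with $k\ge(D/2-4)h\ge0$, and (II) applies.

By (4.3), $S_r(-V)\ge c(D/2-4)^{p-1}h^{p-1}$. Fix $D$ so that this is at least $M(L)h^{p-1}$, and then fix $\alpha$ satisfying (4.2). Neither choice depends on $j$ or $u$.

Lemma 3 gives $V\le3h$, that is, $U\le-h$ in $B_r$. Hence

$$\operatorname*{osc}_{B_r}u\le m^+-m^--h\le(4^\alpha D-1)h\le Dh.$$

This contradicts the choice of $j$. ∎

The oscillation bound at every centre gives a continuous representative of $u$, namely the limit of its averages over small balls. We use this representative.

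**Proof of Theorem 1.** Corollary 5 gives (1.2), and it remains to prove (1.3). Write $H=H(x_0,R)$, and let $H'$ be the expression in large parentheses in (1.3).

Take $x\in B_r(x_0)$ and $\rho=\delta R/2$, so that $B_{2\rho}(x)\subset B_{r+\delta R}(x_0)$. We have $|u|\le H$ in $B_R(x_0)$ and $H\ge\rho^\nu$. Also $|y-x_0|\le(2/\delta)(\rho+|y-x|)$ for all $y$. Splitting the integrals at $\partial B_R(x_0)$ gives, with $S_\rho$ centred at $x$,

$$S_\rho(|u|)\le C_\delta H^{p-1},\qquad T_\ell(u;x,\rho)\le C_\delta H.$$

Corollary 4, applied to $\pm u$, now yields $H(x,\rho)\le C_\delta H'$. By Corollary 5 on $B_\rho(x)$,

$$|u(x)-u(y)|\le C_\delta H'\,(|x-y|/R)^\alpha\qquad\text{if }|x-y|<\rho.$$

For the remaining $y\in B_r(x_0)$, the same bound follows from $|u|\le H$. ∎

**Proof of Theorem 2.** Let $H_*=1+\|f\|_\gamma^{1/(p-1)}$. Testing with $u$, and using Hölder's inequality and (2.1), gives

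$$[u]^p\le\|f\|_\gamma\|u\|_{\gamma'}\le C\|f\|_\gamma[u].$$

Hence $\|u\|_p\le C[u]\le CH_*$. Since $u$ vanishes outside $\Omega$, it follows that $S_1(|u|)\le CH_*^{p-1}$ for every centre.

Corollary 4 and (II) give $\|u\|_\infty\le CH_*$. Thus $H(x_0,1)\le CH_*$ for all $x_0\in\mathbb R^N$. Case 2 of Corollary 5, with $R=1$, finishes the proof. ∎

## 5. Complements

The proofs above do not depend on this section.

### 5.1. The Harnack inequality

*Let $u$ be a local weak solution, with $B_{2r}\Subset\Omega$ and $u\ge0$ in $B_r$. Then*

$$\sup_{B_r}u\le Ch,\qquad\text{where } h=\inf_{B_r}u+r^\nu+\big(S_r(-u)+F_r\big)^{1/(p-1)}.$$

*Proof.* By (2.2), $V=5h-u$ satisfies $S_r(V)+F_r\le Lh^{p-1}$, with $L$ depending only on the data. The conclusion $V\le3h$ of Lemma 3 is false, since $\inf_{B_r}u<2h$. Hence $S_r(u-5h)<Mh^{p-1}$. By (2.2), $S_r(u)\le Ch^{p-1}$, and Corollary 4 applies. ∎

If $u\ge0$ in $B_R$, then $S_r(-u)\le\sum_\ell r^{\sigma_p}R^{-\sigma_\ell}T_\ell(u_-;x_0,R)^{\ell-1}$. This gives the Harnack inequality [GKS, Theorem 2.3], with a constant depending on the data.

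### 5.2. Measurable kernels

Multiply $K_\ell$ by symmetric measurable coefficients $a_\ell(x,y)$ with $\Lambda^{-1}\le a_p\le\Lambda$ and $0\le a_q\le\Lambda$, as in [GKS, Remark 2.2].

Step 1 uses only symmetry and pointwise bounds on the kernels. The lower bound on $K_q$ enters only through the $q$-summand of $S_r(-u)$. So Lemma 3 holds if its last hypothesis is imposed on the $p$-summand alone. The lower bounds in Corollaries 4 and 5 hold for that summand. Theorems 1 and 2 therefore remain true, with constants depending also on $\Lambda$.

### 5.3. The remaining exponents

Interior and global Hölder continuity hold for all $p,q>1$ and $s_1,s_2\in(0,1)$, provided $\gamma\ge1$ and $\gamma\min\{\sigma_p,\sigma_q\}>N$. The exponent and constants may now depend on a bound for $H$.

Label the operators so that $\sigma_q\le\sigma_p$, with $p\le q$ in case of equality. If (1.1) fails, then $p\le q$.

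The proof of Lemma 3 used $q\le p$, but not the order of $\sigma_p$ and $\sigma_q$. So it applies with the two operators exchanged. At a fixed radius, the corresponding $\lambda$ is bounded for $h\ge1$. The proofs of Corollary 4 (with $1$ in place of $r^\nu$) and of Theorem 2 then give local and global supremum bounds.

With the original labelling, Lemma 3 still holds if in addition $u\le4h$ in $B_{2r}$. Indeed, after normalization $1\le v\le4$ and $\frac14\le\eta\le1$ on $A$, and the condition $q\le p$ served only to compare powers of $v$, $\eta$ and $\zeta$ there.

In Corollary 5, delete $R^\nu$ from $H$ and $\nu$ from $\alpha_0$. We have $V\le4h$ in $B_{2r}$ and $\lambda\le R^{\sigma_p-\sigma_q}H^{q-p}$. The proof goes through with $L$ depending on an upper bound for this number.

### 5.4. On the form of the estimate

The constant in (1.2) can be made independent of $\gamma$, as it is in [GKS]. Take a weighted geometric mean of (1.2) and the trivial bound $\operatorname{osc}_{B_r}u\le2H$. This replaces $(\alpha,C)$ by $(\tau\alpha,\,2^{1-\tau}C^\tau)$, and the new constant is at most $3$ for small $\tau>0$. The same applies to (1.3) for fixed $\delta$.

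Finally, we show that $[u]_{C^{0,\alpha}(B_R)}$ cannot be bounded in terms of $R$ and $H(x_0,R)$ alone, for any $\alpha>0$. Take $N=2$, $q<p<2$, $s_1p>1$, $\Omega=B_3$, $R=\frac12$ and $z=(0,R)$. Let

$$g(x)=\chi(x)\,\frac{x_1}{|x-z|},$$

where $\chi\in C_c^\infty(B_3)$, $0\le\chi\le1$ and $\chi=1$ on $B_1$. Then $g$ is a compactly supported $W^{1,p}$ function, so $g\in W$. Its trace on $\partial B_R$ jumps at $z$.

Let $u_n$ minimize

$$\sum_\ell\frac1\ell\iint|u(x)-u(y)|^\ell K_\ell+n\int_{\Omega\setminus B_R}|u-g|^2$$

among $u\in W$ vanishing outside $\Omega$. By truncation, $|u_n|\le1$. The function $u_n$ is a weak solution with bounded source $f_n=2n(g-u_n)\mathbf 1_{\Omega\setminus B_R}$, which vanishes in $B_R$. So $H(0,R)$ is bounded uniformly in $n$.

Comparison with $g$ shows that $(u_n)$ is bounded in $W$ and converges to $g$ in $L^2$ outside $B_R$. If $[u_n]_{C^{0,\alpha}(B_R)}$ were bounded, a subsequential limit $u\in W^{s_1,p}(\mathbb R^2)$ would be uniformly continuous in $B_R$ and equal to $g$ outside. Since $s_1p>1$, its inner and outer traces on $\partial B_R$ agree. This contradicts the jump at $z$.
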